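# Purity and a pointwise criterion for logarithmic Fontaine–Faltings modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yang and Zuo constructed a fully faithful functor $\mathbb D^{\log}$ from logarithmic Fontaine–Faltings modules with weights in $[0,p-2]$ to étale local systems. We determine its essential image, for torsion coefficients as well as for $\mathbb Z_p$-coefficients. A local system lies in the image if and only if its boundary monodromy is unipotent modulo $p$ and its fibres at unramified points are Fontaine–Laffaille representations. No lift to characteristic zero coefficients is assumed.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>2$, and put $W=W(k)$ and $K=W[1/p]$. Let $Y$ be a smooth separated $W$-scheme with nonempty geometrically connected fibres, and let $Z\subset Y$ be a relative simple normal crossing divisor. Write $\mathcal Y,\mathcal Z$ for the completions, and put $\mathcal U=\mathcal Y-\mathcal Z$ and $\mathcal Y_K^\circ=\mathcal Y_K-\mathcal Z_K$. Fix an integer $0\le r\le p-2$.

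A *chart* is the completion $\operatorname{Spf}R\neq\emptyset$ of an affine open of $Y$, with étale coordinates $T_1,\dots,T_d$ such that $Z=\{T_1\cdots T_s=0\}$ and $T_{s+1},\dots,T_d$ are units. Over a chart, a local system $L$ on $\mathcal Y_K^\circ$ is a representation of $G=\pi_1(R[1/pT_1\cdots T_s])$ [LYZ, Lemma 2.6].

We call $L$ *unipotent along $Z$* if, on every chart, the inertia groups at the height one primes of $R[1/p]$ containing $T_1\cdots T_s$ act through pro-$p$ groups. Equivalently, they act unipotently on $L/pL$. This can be checked on any covering by charts.

An *unramified point* is a point $x\in\mathcal U(W(k'))$ with $k'/k$ finite. It is *Teichmüller* for coordinates $T$ if all the $T_i(x)$ are Teichmüller representatives. We say that $L_x$ is *Fontaine–Laffaille* if it comes from a Fontaine–Laffaille module over $W(k')$ with weights in $[0,r]$.

**Theorem 1.1.** *Let $L$ be an étale local system on $\mathcal Y_K^\circ$ of finite abelian $p$-groups, or of finite free $\mathbb Z_p$-modules. The following are equivalent.*

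* **(a)** *$L\cong\mathbb D^{\log}(M)$ for a logarithmic Fontaine–Faltings module $M$ on $(\mathcal Y,\mathcal Z)$ with weights in $[0,r]$.*
* **(b)** *$L$ is unipotent along $Z$, and for some nonempty open $\mathcal V\subset\mathcal U$ the restriction $L|_{\mathcal V_K}$ comes from a Fontaine–Faltings module with weights in $[0,r]$.*
* **(c)** *$L$ is unipotent along $Z$, and $L_x$ is Fontaine–Laffaille for every unramified point $x$.*
* **(d)** *$L$ is unipotent along $Z$, and there is a chart inside $\mathcal U$, with all $1+T_i$ invertible, that has the following property. For each of the two coordinate systems $(T_i)$ and $(1+T_i)$, the Teichmüller points $x$ at which $L_x$ is Fontaine–Laffaille have Zariski dense reduction.*

*If $r\le p-3$, one coordinate system suffices in (d). If $r=p-2$, one coordinate system does not suffice in general.*

Thus $\mathbb D^{\log}$ is an anti-equivalence onto the category described by (c). The implication (b)$\Rightarrow$(a) is a purity theorem.

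**Corollary 1.2.**

1. *The essential image of $\mathbb D^{\log}$ on torsion objects is closed under subobjects and quotients.*
2. *A $\mathbb Z_p$-local system lies in the essential image if and only if it is unipotent along $Z$ and its fibres at unramified points are crystalline with Hodge–Tate weights in $[0,r]$. In particular, this depends only on $L[1/p]$.*

Here the cyclotomic character has weight $1$. For proper $Y$, these statements also describe the image of the algebraized functor of [LYZ].

### Previous results

* Faltings [Fa, Theorem 2.6] constructed the functor $\mathbb D$ for $Z=\emptyset$. He proved that it is fully faithful, with image closed under subquotients. Liu–Yang–Zuo [LYZ] constructed $\mathbb D^{\log}$ and proved full faithfulness. They do not describe its image.
* For $Z=\emptyset$ and small affine bases, Hokaj [Ho] showed that every $\mathbb Z_p$-lattice in a crystalline local system with weights in $[0,p-2]$ is in the image.
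* For $\mathbb Z_p$-local systems, purity of crystallinity is due to Tsuji and Moon; see [DLMS]. Guo–Yang [GY] proved that crystallinity can be tested on all classical points, or on an "effective" set of them.
* Abhinandan–Benois [AB] classified lattices in log-crystalline representations over a chart by Wach modules.

The last two items allow arbitrary weights, which Theorem 1.1 does not. However, the last three items all concern $p$-torsion-free coefficients. In particular, [GY] uses de Rham rigidity and the $p$-adic monodromy theorem, which do not apply to a finite local system.

To my knowledge, the torsion case of Theorem 1.1 is new even for $Z=\emptyset$. For $\mathbb Z_p$-coefficients, the new features are the boundary and the small explicit test sets.

### Method

We construct a torsion Wach lattice in the $(\varphi,\Gamma)$-module of the dual of $L$. The pointwise hypothesis gives a lattice only at the generic point, only after adjoining the $T_i^{1/p^m}$, and with no control of the geometric part of $\Gamma$. The main step, Proposition 5.3, shows that this control is automatic. Strong divisibility then shows that the lattice is generated by divided Frobenius images, so $m$ can be lowered by one.

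Several tools are borrowed. The variable $u$ below, and the passage between Wach modules and Fontaine–Laffaille modules, go back to Fontaine and Wach [Fo, Wa]; see [Ab] for free modules in the relative case. Extending a lattice by intersection follows [Ab, AB]. The operator $\Theta$ in §4 is a form of the Sen operator of Drinfeld and Bhatt–Lurie [BL].

## 2. Preliminaries

### 2.1. Fontaine–Faltings modules

On a chart, let $\Phi$ be the Frobenius lift with $\Phi(T_i)=T_i^p$. A torsion logarithmic Fontaine–Faltings module $M$ with weights in $[0,r]$ consists of the following data.

* A finite $R/p^n$-module $V$ with a filtration $V=\mathrm{Fil}^0V\supset\dots\supset\mathrm{Fil}^{r+1}V=0$.
* Semilinear maps $\varphi_j:\mathrm{Fil}^jV\to V$ that induce an isomorphism $\Phi^*\widetilde V\to V$. Here $\widetilde V=\bigoplus_{j=0}^r\mathrm{Fil}^jV/([x]_{j-1}-p[x]_j)$.
* An integrable logarithmic connection whose operators $\nabla_i=\nabla(T_i\partial/\partial T_i)$ satisfy $\nabla_i\mathrm{Fil}^j\subset\mathrm{Fil}^{j-1}$ and $\nabla_i\varphi_j=\varphi_{j-1}\nabla_i$, where $\varphi_{-1}=p\varphi_0$.

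By [Fa, Theorem 2.1], the filtration is automatically locally split and morphisms are strict. Zariski locally, $V$ is a direct sum of modules $R/p^e$ compatibly with the filtration. We then say that $M$ has an *adapted basis*.

We use the following known facts.

**(F1)** The functor $\mathbb D^{\log}$ is exact, fully faithful and compatible with restriction to opens. It agrees with $\mathbb D$ on $\mathcal U$, and the length of $\mathbb D^{\log}(M)$ is that of $V_{(p)}$ [LYZ, Theorem 2.16, Propositions 2.18 and 2.20]. Faltings' functor $\mathbb D$ commutes with pullback to unramified points.

**(F2)** Let $\widetilde R$ be the normalization of $R$ in the universal cover of $R[1/pT_1\cdots T_s]$. Its completion is perfectoid; let $S$ be its tilt. Let $B$ be the completed divided power envelope of $W(S)$ along $\ker\theta$. It is $p$-torsion-free, and $B/\mathrm{Fil}^jB=W(S)/(\ker\theta)^j$ for $j\le p-1$. Put $\varphi_j=p^{-j}\varphi$ on $\mathrm{Fil}^jB$, and map $R$ to $W(S)$ by $T_i\mapsto[T_i^\flat]$.

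If $M$ has an adapted basis, then $\mathbb D^{\log}(M)$ is the group of $R$-linear maps $V\to B_n=B/p^n$ respecting $\mathrm{Fil}^j$ and $\varphi_j$. Its $G$-action is induced by the semilinear action on $V\otimes_RB$ given by
$$g(x\otimes1)=\sum_{\alpha\in\mathbb N^d}\Big(\prod_i\prod_{l=0}^{\alpha_i-1}(\nabla_i-l)\Big)x\otimes\prod_i\frac{(g[T_i^\flat]/[T_i^\flat]-1)^{\alpha_i}}{\alpha_i!}.\tag{1}$$
See [LYZ, §2.2].

**(F3)** If moreover $pM=0$, then $\mathbb D^{\log}(M)$ is the set of geometric points of a finite étale scheme over $R[T^{1/p^\infty}][1/p]$. This identification is equivariant for the subgroup of $G$ fixing that ring [LYZ, proofs of Lemma 2.12 and Proposition 2.13].

### 2.2. $(\varphi,\Gamma)$-modules

Put $q=1+\mu$. On $\mathbb Z_p[[\mu]]$ define $\varphi(q)=q^p$ and $\sigma_a(q)=q^a$ for $a\in\mathbb Z_p^\times$. Let $\Delta\subset\mathbb Z_p^\times$ be the torsion subgroup, and set
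$$\sigma=\sigma_{1+p},\qquad\lambda=\frac1{p-1}\sum_{a\in\Delta}a^{-1}q^a,\qquad E=1+\sum_{a\in\Delta}q^a,\qquad u=E-p.$$
Then $\lambda\equiv\mu\pmod{\mu^2}$, and $\sigma_a\lambda=a\lambda$ for $a\in\Delta$.

The series $E$ vanishes at $q=\zeta_p$ and has constant term $p$. So it is a unit multiple of $[p]_q=\varphi(\mu)/\mu$. Hence $u$ is a unit multiple of $\lambda^{p-1}$, and $\mathbb Z_p[[\mu]]^\Delta=\mathbb Z_p[[u]]$. We also have
$$\varphi(\lambda)=\eta E\lambda,\qquad\varphi(u)\in uE^{p-1}\mathbb Z_p[[u]]^\times,\qquad\sigma(E)=(1+cu)E,\tag{2}$$
with $\eta\in1+u\mathbb Z_p[[u]]$ and $c\in\mathbb Z_p[[u]]$. Since $\sigma(u)\equiv(1+p)^{p-1}u\pmod{u^2}$, we get $c\equiv-1\pmod{(p,u)}$.

Let $F$ be the function field of the special fibre of $Y$. We use three kinds of *base ring* $R$:

* the ring of a chart;
* $\mathcal O_m=\mathcal O[T_1^{1/p^m},\dots,T_d^{1/p^m}]$, where $\mathcal O$ is the completed localization of a chart at $(p)$, with the $T_i^{1/p^m}$ as coordinates;
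* $W(\kappa)$ for a perfect field $\kappa$, with no coordinates.

For a base ring $R$, put $\bar R=R/p$, $A=R[[\mu]]$ and $A_0=R[[u]]$. Extend $\varphi$ to these rings by the Frobenius lift $\Phi$ that raises the coordinates to the $p$-th power. Then $A_0$ is free over $\varphi(A_0)$ with basis $T^\alpha u^j$, where $0\le\alpha_i,j<p$.

The group $\Gamma=\big(\prod_i\gamma_i^{\mathbb Z_p}\big)\rtimes\mathbb Z_p^\times$ acts on $A$, trivially modulo $\mu$. Here $\gamma_i(T_j)=q^{\delta_{ij}}T_j$ and $\gamma_i(q)=q$, while $\sigma_a$ fixes $R$. Thus $\sigma_a\gamma_i\sigma_a^{-1}=\gamma_i^a$. The generator $\gamma_i$ for $\mathcal O_m$ restricts to $\gamma_i^{p^m}$ on $\mathcal O[[\mu]]$.

A *$(\varphi,\Gamma)$-module* will mean a finite $A[1/\mu]$-module $D$, killed by a power of $p$, with commuting continuous semilinear actions of $\varphi$ and $\Gamma$ such that $\varphi^*D\to D$ is bijective. Put $D_0=D^\Delta$. Then $D=\bigoplus_{j=0}^{p-2}\lambda^jD_0$ is the decomposition into $\Delta$-eigenspaces.

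If $pD=0$, each Fitting ideal of $D_0$ equals its Frobenius power and so is idempotent. Hence $D_0$ is then projective over $\bar R((u))$.

**(F4)** Let $U$ be a finite representation of $G$, killed by $p^n$ and unipotent along $Z$. By Abhyankar's lemma it extends to an étale local system over $R_\infty[1/p]$, where $R_\infty=R[\zeta_{p^\infty},T^{1/p^\infty}]$. The tilt of $\widehat{R}_\infty$ is the completed perfection of $\bar R[[\mu]]$. Tilting and Katz's correspondence therefore give an exact functor $U\mapsto D(U)$ to $(\varphi,\Gamma)$-modules, with a $(\varphi,G)$-equivariant isomorphism
$$D(U)\otimes_AW_n(S)\cong U\otimes W_n(S)[1/\mu].\tag{3}$$
Here $q\mapsto[\varepsilon]$ with $\varepsilon=(1,\zeta_p,\dots)$. See [AB, §1.2], which extends [Fo, An].

The construction commutes with shrinking the chart and with base change to $\mathcal O_m$. It also commutes with Frobenius-compatible maps $R\to W(\kappa)$ that invert the $T_i$, keeping only the action of $\mathbb Z_p^\times$. Over $\mathcal O_m$ and $W(\kappa)$, the ring $S$ in (3) is $\mathcal O_C^\flat$ for a completed algebraic closure $C$ of the fraction field.

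**(F5)** Let $U$ be a lattice in a crystalline representation of the Galois group of $W(\kappa)[1/p]$ with weights in $[-r,0]$. Its $(\varphi,\Gamma)$-module has a basis spanning an $A$-submodule $N$ such that $[p]_q^rN\subset\varphi^*N\subset N$ and $\Gamma$ acts on $N$, trivially on $N/\mu N$. This is the theorem of Wach and Berger [Be].

## 3. Lattices

**Definition.** A *lattice* in a $(\varphi,\Gamma)$-module $D$ is a finite $A_0$-submodule $P\subset D_0$ such that
$$P[1/u]=D_0\qquad\text{and}\qquad E^rP\subset\varphi^*P\subset P.$$
Here $\varphi^*P$ is identified with $A_0\varphi(P)$. We write $N=AP=\bigoplus_{j=0}^{p-2}\lambda^jP$.

The lattice is *arithmetic* if $(\sigma-1)P\subset uP$. It is a *Wach lattice* if it is arithmetic and $(\gamma_i-1)N\subset\mu N$ for all $i$.

**Lemma 3.1.**

1. *A lattice is unique if it exists, and morphisms preserve lattices.*
2. *If $D$ has a lattice, then so do its subobjects and quotients, and $D\mapsto P$ is exact. The arithmetic and Wach properties are inherited.*
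3. *If $pD=0$, then $P$ is projective over $\bar R[[u]]$.*

*Proof.* The image of a lattice in a quotient is a lattice. Since $\varphi$ is flat, so is its intersection with a subobject. Both operations preserve the arithmetic and Wach properties. The sum of two lattices is also a lattice. So for (1) and (2) it suffices to show that lattices $P\subset P'$ are equal. By intersecting with $pD$ and passing to $D/pD$, we may assume $pD=0$.

We use the following observation. Let $Q$ be an $\bar R[[u]]$-module killed by a power of $u$, and suppose that $u^aQ=0$ always implies $u^{a+r}\varphi^*Q=0$. Then $Q=0$. Otherwise take $a\ge1$ minimal, and take $y\in Q$ with $u^{a-1}y\ne0$. Then
$$u^{pa-1}(1\otimes y)=u^{p-1}\otimes u^{a-1}y\ne0.$$
So $pa\le a+r$, which contradicts $r\le p-2$.

The observation applies to $Q=P'/P$. Indeed, if $u^aQ=0$, then $u^{a+r}\varphi^*P'\subset u^rP\subset\varphi^*P$. This proves (1) and (2).

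For (3), take $Q=\operatorname{Ext}^i_{\bar R[[u]]}(P,\bar R[[u]])$ with $i>0$. It is killed by a power of $u$, because $D_0$ is projective. Multiplication by $u^r$ on $\varphi^*P$ factors through $P$. Hence multiplication by $u^r$ on $\varphi^*Q=\operatorname{Ext}^i(\varphi^*P,\bar R[[u]])$ factors through $Q$. So $Q=0$. Since $\bar R[[u]]$ is regular, $P$ is projective. ∎

**Lemma 3.2.** *Let $P$ be a lattice in $D$, and let $y\in D$ have $\mu$-adically bounded $\varphi$-orbit.*

1. *If $y\in D_0$, then $y\in P$.*
2. *If $y\in\lambda D_0$, and either $r\le p-3$ or $\varphi^j(y)\to0$, then $y\in\lambda P$.*

*Proof.* Elements of $P$ have bounded orbits, and elements of $\lambda P$ have orbits tending to $0$. So we may treat $D/pD$, subtract a lift from $y$, and continue in $pD$. Thus assume $pD=0$ and $y\neq0$.

Let $\nu(y)=\max\{a:y\in\mu^aN\}$. If $\nu(y)=a$, then $\varphi(y)\notin\mu^{pa+1}\varphi^*N$, by faithful flatness of $\Phi$. Since $\mu^{r(p-1)}N\subset\varphi^*N$, this gives
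$$\nu(\varphi y)+r\le p\,(\nu(y)+r).$$
A bounded orbit therefore forces $\nu(y)\ge-r$. An orbit tending to $0$ forces $\nu(y)>-r$.

In case (1), we have $\nu(y)>1-p$ and $\nu(y)\equiv0\pmod{p-1}$, so $\nu(y)\ge0$. In case (2), we have $\nu(y)>2-p$ and $\nu(y)\equiv1\pmod{p-1}$, so $\nu(y)\ge1$. ∎

**Lemma 3.3.** *Let $\kappa$ be algebraically closed. Taking Galois invariants is exact on the finite representations $U$ of the Galois group of $W(\kappa)[1/p]$ for which $D(U)$ has an arithmetic lattice.*

*Proof.* The invariants are $D(U)^{\varphi=1,\Gamma}$. By Lemma 3.2(1), $D_0^{\varphi=1}=P^{\varphi=1}$. As $\varphi-1$ is bijective on $uP$, this group equals $(P/uP)^{\varphi=1}$, on which $\Gamma$ acts trivially. The functor $U\mapsto P/uP$ is exact by Lemma 3.1. Finally, $\varphi-1$ is surjective on $P/uP$, because $\kappa$ is algebraically closed. ∎

**Proposition 3.4.** *Let $D$ be a $(\varphi,\Gamma)$-module over a chart. If its base change $D_{\mathcal O}$ has a Wach lattice $P_{\mathcal O}$, then $P=D_0\cap P_{\mathcal O}$ is a Wach lattice in $D$.*

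*Proof.* Each $p^aD_0/p^{a+1}D_0$ is a direct summand of some $\bar R((u))^h$, and the base change is flat. Hence $D_0$ injects into $D_{\mathcal O,0}$. Moreover, the image of $P\cap p^aD_0$ in $\bar R((u))^h$ lies in
$$\bar R((u))^h\cap u^{-b}F[[u]]^h=u^{-b}\bar R[[u]]^h$$
for some $b$. So $P$ is finitely generated. Clearly $P[1/u]=D_0$.

Every element of $D_{\mathcal O,0}$ is uniquely a sum $\sum T^\alpha u^j\varphi(x_{\alpha j})$ with $0\le\alpha_i,j<p$. It lies in $D_0$ exactly when all $x_{\alpha j}$ lie in $D_0$. It lies in $\varphi^*P_{\mathcal O}$ exactly when all $x_{\alpha j}$ lie in $P_{\mathcal O}$. Thus $\varphi^*P=D_0\cap\varphi^*P_{\mathcal O}$.

All the required inclusions now follow by intersecting those for $P_{\mathcal O}$ with $D$. ∎

## 4. From Wach lattices to Fontaine–Faltings modules

Let $P$ be a Wach lattice over a base ring $R$. Put $V=P/uP=N/\mu N$. For $j\le p-1$ define
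$$\mathrm{Fil}^jP=\{x\in P:\varphi(x)\in E^jP\},\qquad\varphi_j=E^{-j}\varphi.$$
By (2), $uP\subset\mathrm{Fil}^jP$ and $\varphi_j(uP)\subset uP$. So we obtain $\mathrm{Fil}^jV=\mathrm{Fil}^jP/uP$ and maps $\varphi_j:\mathrm{Fil}^jV\to V$ with $\varphi_{j-1}=p\varphi_j$.

The commuting operators $\nabla_i=\mu^{-1}(\gamma_i-1)$ on $N$ are $\mathbb Z_p[[\mu]]$-linear. They induce an integrable logarithmic connection on $V$.

We will also use the operators
$$X_i=\frac1{p-1}\sum_{a\in\Delta}a^{-1}(\gamma_i^a-1).$$
They are defined on any $(\varphi,\Gamma)$-module and commute with $\varphi$. Since $\sigma_aX_i\sigma_a^{-1}=aX_i$ for $a\in\Delta$, they map $D_0$ into $\lambda D_0$. In $\mathbb Z_p[[\gamma_i-1]]$ we have $X_i\equiv\gamma_i-1$ modulo $(\gamma_i-1)^2$.

**Proposition 4.1.**

1. *We have $P=\sum_{j=0}^rA_0\,\varphi_j(\mathrm{Fil}^jP)$.*
2. *If $R$ is a chart, then $M=(V,\mathrm{Fil},\varphi_j,\nabla)$ is a logarithmic Fontaine–Faltings module with weights in $[0,r]$.*

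*Proof.* Put $P'=\mathbb Z_p[[u]]\varphi(P)$ and $N'=\mathbb Z_p[[\mu]]\varphi(P)$. Then
$$\varphi^*P=\bigoplus_\alpha T^\alpha P',\qquad\varphi^*N=\bigoplus_\alpha T^\alpha N'\qquad(0\le\alpha_i<p).$$
For $0\le j\le p-1$ let $Q_j=P'\cap E^jP$.

*Step 1: the action of the $\gamma_i$.* We have $\nabla_i\varphi=[p]_q\varphi\nabla_i$. For $y\in N'$ we also have
$$\nabla_i(T^\alpha y)=T^\alpha\Big(\frac{q^{\alpha_i}-1}{q-1}\,y+q^{\alpha_i}\nabla_iy\Big).$$
So $\nabla_i-\alpha_i$ maps $T^\alpha N'$ into $(p,\mu)T^\alpha N'$. It is therefore nilpotent on the $\alpha$-th summand of $\varphi^*N/E^j\varphi^*N$.

The $\alpha$ are distinct modulo $p$, so the projections onto these summands are polynomials in the $\nabla_i$. Hence the $\nabla$-stable submodule $\varphi^*N\cap E^jN$ is the sum of its intersections with the $T^\alpha N'$.

By Lemma 3.1, $N/E^jN$ is a successive extension of projective $\bar R$-modules. So $T^\alpha$ acts injectively on it. Taking $\Delta$-invariants, we obtain
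$$\varphi^*P\cap E^jP=\bigoplus_\alpha T^\alpha Q_j.\tag{4}$$

*Step 2: the action of $\sigma$.* The operator $\Theta=u^{-1}(\sigma-1)$ preserves $P$, and by (2) it preserves $E^jP$. Let $\Lambda=\mathbb Z_p[[u]]/E^{p-1}$. Since $E^{p-1}$ divides $\varphi(u)$, the map $f\otimes x\mapsto f\varphi(x)$ identifies $\Lambda\otimes_{\mathbb Z_p}V$ with $P'/E^{p-1}P'$. The formula
$$\Theta(f\varphi(x))=\Theta(f)\varphi(x)+\sigma(f)\frac{\varphi(u)}u\varphi(\Theta x)$$
shows that $\Theta$ preserves $P'$ and acts on this quotient as $\Theta\otimes1$.

By (2), $\Theta$ acts on $E^l\Lambda/E^{l+1}\Lambda\cong\mathbb Z_p$ by a scalar congruent to $-l$ modulo $p$, for $0\le l\le p-2$. These scalars are distinct modulo $p$. So $\Lambda$ has an eigenbasis $e_0,\dots,e_{p-2}$ with $e_l$ a unit multiple of $E^l$, and every $\Theta$-stable submodule of $\Lambda\otimes V$ decomposes along this basis.

Now $e_l\varphi(x)\in E^jP$ if and only if $x\in\mathrm{Fil}^{j-l}P$. Therefore
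$$Q_j/E^{p-1}P'=\bigoplus_{l=0}^{p-2}e_l\otimes\mathrm{Fil}^{j-l}V.\tag{5}$$

*Step 3: strong divisibility.* For $j=r$ and $j=r+1$, the left side of (4) is $E^jP$. Taking $j=r$ in (4) and (5) proves (1).

We also get $Q_{r+1}=EQ_r\subset EP'$. The $e_0$-component of (5) then gives $\mathrm{Fil}^{r+1}V=0$. Taking the quotient of the two cases gives a natural $R$-linear isomorphism
$$P/EP\cong\bigoplus_{j=0}^r\Phi^*\mathrm{gr}^jV.\tag{6}$$

The left side of (6) is exact in $D$. Hence so are $\mathrm{gr}^jV$ and $\mathrm{Fil}^jV$. So is $\widetilde V$, which is the cokernel of an injection $\bigoplus_{j=1}^r\mathrm{Fil}^jV\to\bigoplus_{j=0}^r\mathrm{Fil}^jV$.

The map $\Phi^*\widetilde V\to V$ is surjective by part (1). To prove that it is bijective we may, by exactness, assume $pD=0$. Then $\Phi^*\widetilde V=\Phi^*\mathrm{gr}\,V\cong P/EP=V$ by (6). A surjective endomorphism of a finite module is bijective.

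*Step 4: the connection.* The operator $\partial_i=\lambda^{-1}X_i$ preserves $P$ and induces $\nabla_i$ on $V$. By (2), $\partial_i\varphi=\eta E\varphi\partial_i$. For $x\in\mathrm{Fil}^jP$ this reads
$$E^j\partial_i\varphi_j(x)=\eta E\,\varphi(\partial_ix).$$
Thus $\partial_ix\in\mathrm{Fil}^{j-1}P$. Reducing modulo $u$ gives $\nabla_i\varphi_j=\varphi_{j-1}\nabla_i$. ∎

The formation of $M$ commutes with shrinking the chart. Indeed, the base change of a Wach lattice is a Wach lattice, and a bijective morphism of Fontaine–Faltings modules is an isomorphism.

For $L$ killed by $p^n$, write $L^\vee=\operatorname{Hom}(L,\mathbb Z/p^n)$.

**Proposition 4.2.** *Let $L$ be a finite local system on a chart, unipotent along $Z$. Suppose that $D(L^\vee)$ has a Wach lattice, and that the resulting module $M$ has an adapted basis. Then $L\cong\mathbb D^{\log}(M)$ as representations of $G$.*

*Proof.* The element $\xi=\varphi^{-1}(E)\in W(S)$ generates $\ker\theta$ and divides $\mu$. Since $E=\varphi(\xi)\in pB$, the element $v=u/p=E/p-1$ lies in $B$. It lies in $\mathrm{Fil}^{p-1}B$, because $B/\mathrm{Fil}^{p-1}B$ has no $p$-torsion. By (2), $\varphi(v)\in p^{p-1}vB$. So the $G$-stable ideal $J=vB_n$ satisfies
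$$J\subset\mathrm{Fil}^{p-1}B_n,\qquad\varphi_j(J)\subset pJ\quad(0\le j\le r).\tag{7}$$

*Construction of the map.* By (3), each $\ell\in L$ gives a $\varphi$-equivariant $A$-linear map $\ell:N\to W_n(S)[1/\mu]$. Its image is bounded and $\varphi$-stable, so the Witt components of its values are power-bounded. They therefore lie in $S$. (Since $\widetilde R$ is a union of noetherian normal domains, $S/\xi=\widetilde R/p$ has no nonzero almost zero elements.)

For $x\in\mathrm{Fil}^jP$ we have $\ell(x)=\xi^j\varphi^{-1}(\ell(\varphi_jx))$. Hence in $B_n$,
$$\ell(x)\in\mathrm{Fil}^jB_n,\qquad\varphi_j(\ell(x))=(1+v)^j\ell(\varphi_jx).\tag{8}$$

The module $V$ is a sum of modules $R/p^e$, and $P[p^e]\to V[p^e]$ is surjective by exactness. So $P\to V$ has an $R$-linear section $\iota$. Let
$$\mathcal H=\ell\iota+\operatorname{Hom}_R(V,J).$$
This set is independent of $\iota$, because $\ell(uP)\subset J$. Its elements respect the filtrations.

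For $f\in\mathcal H$, strong divisibility gives a unique $R$-linear map $\mathcal Ff:V\to B_n$ with $(\mathcal Ff)\varphi_j=\varphi_jf$ for all $j$. By (7) and (8), $\mathcal F$ maps $\mathcal H$ to itself. If $f-f'$ takes values in $p^aJ$, then $\mathcal Ff-\mathcal Ff'$ takes values in $p^{a+1}J$. So $\mathcal F$ has a unique fixed point.

In other words, there is a unique $f_\ell\in\mathbb D^{\log}(M)$ congruent to $\ell$ modulo $J$. By uniqueness, $\ell\mapsto f_\ell$ is additive.

*Equivariance.* We have $N/uN=V\otimes_{\mathbb Z_p}\mathbb Z_p[\mu]/\mu^{p-1}$, and hence $N\otimes_AB/v=V\otimes_RB/v$. By uniqueness, it suffices to show that the natural action of $G$ on the left agrees with the action (1) on the right.

On $N/uN$ we have $(\gamma_i-1)^{p-1}=0$. So $\log\gamma_i$ and $t=\log q$ are defined there by truncated series. The group $\mathbb Z_p^\times$ fixes $V$, and $\sigma_a$ conjugates $\log\gamma_i$ to $a\log\gamma_i$. Hence $\log\gamma_i$ maps $V$ into the $\Delta$-eigenspace $tV$. Comparing leading terms gives $\log\gamma_i=t\nabla_i$ on $V$.

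Suppose that $g[T_i^\flat]=q^{a_i}[T_i^\flat]$ for all $i$. Then $g$ acts on $V\subset N/uN$ by $\exp(t\sum a_i\nabla_i)$. By the binomial formula, this is the sum of the terms of (1) with $|\alpha|\le p-2$.

A term of (1) with $|\alpha|=m\ge p-1$ is a multiple of $\mu^m/m!$. This element lies in $v^hB$ for $h=\lfloor m/(p-1)\rfloor$, because $\mu^{p-1}$ is a unit multiple of $pv$ and $\operatorname{ord}_p(m!)\le h$. So the sum of the remaining terms is $v$ times a convergent series. The two actions agree.

*Bijectivity.* By (3), Lemma 3.1 and (F1), the groups $L$ and $\mathbb D^{\log}(M)$ have the same length. It remains to show that $p\ell=0$ and $f_\ell=0$ imply $\ell=0$.

Write $\ell=p^{n-1}\ell'$ with $\ell':N/pN\to S$. By uniqueness, $f_\ell=p^{n-1}f_{\ell'}$, where $f_{\ell'}:V/pV\to B_1$ is given by the same construction with $n=1$. So $f_{\ell'}=0$, and (7) gives $\ell'(P)\subset\xi^{p-1}S$.

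Suppose $\ell'(P)\subset\xi^aS$. Since $E^rP\subset\varphi^*P$ and $E=\xi^p$ in $S$, we get $\ell'(P)\subset\xi^{p(a-r)}S$. For $a\ge p-1$ we have $p(a-r)>a$, because $(p-1)^2>p(p-2)$. Iterating gives $\ell'=0$. Hence $\ell=0$ by (3). ∎

## 5. From points to Wach lattices

In this section $L$ is killed by $p^n$, the chart lies inside $\mathcal U$, and $D=D(L^\vee)$. We write $D_m$ for the base change of $D$ to $\mathcal O_m$.

**Proposition 5.1.** *Suppose that the Teichmüller points $x$ at which $L_x$ is Fontaine–Laffaille have Zariski dense reduction. Then $D_m$ has an arithmetic lattice for some $m$.*

*Proof.* A map from $\bar R$ to a perfect field $\kappa$ lifts uniquely to a Frobenius-compatible map $R\to W(\kappa)$. Let $D_\kappa$ be the corresponding base change. Teichmüller points are maps of this kind.

*Lattices at the given points.* A torsion Fontaine–Laffaille module is a quotient of a free one with the same weights: lift an adapted basis and the matrix of the $\varphi_j$. So if $L_x$ is Fontaine–Laffaille, then $L_x^\vee$ is a quotient of a lattice as in (F5). The module $N$ of (F5) is generated by $N^\Delta$, by Nakayama's lemma. The image of $N^\Delta$ is thus an arithmetic lattice in $D(L_x^\vee)$.

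*Coordinates.* A finite projective $\bar R((u))$-module becomes free after shrinking the chart. To see this, choose a finite $\bar R[[u]]$-submodule spanning it, and shrink until the reduction of this submodule modulo $u$ is free.

Apply this to the kernels of the surjections
$$p:p^{a-1}D^\Delta/p^aD^\Delta\longrightarrow p^aD^\Delta/p^{a+1}D^\Delta.$$
Lifting bases, we may assume that $D^\Delta=P^\circ[1/u]$ with $P^\circ=\bigoplus_jA_0/p^{n_j}$.

*A uniform bound.* Put $w=u^{p^{n-1}}$. Modulo $p^n$ we have $\varphi(w)=w^p$ and $w=E^{p^{n-1}}$. Choose $b\ge0$ with
$$w^bP^\circ\subset\varphi^*P^\circ\subset w^{-b}P^\circ.$$
Let $P$ be a lattice in some $D_\kappa$.

If $w^aP\subset P^\circ_\kappa$, then $w^{a+b}\varphi^*P\subset\varphi^*P_\kappa^\circ$. By faithful flatness of $\varphi$, we may then replace $a$ by $\lceil(a+b)/p\rceil$.

If $w^aP^\circ_\kappa\subset P$, then $w^{a+b+r}\varphi^*P^\circ_\kappa\subset w^rP\subset\varphi^*P$. We may then replace $a$ by $\lceil(a+b+r)/p\rceil$.

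Iterating, we find an integer $h$, independent of $\kappa$ and $P$, such that
$$w^hP^\circ_\kappa\subset P\subset w^{-h}P^\circ_\kappa.\tag{9}$$

*Passage to the generic point.* A submodule $P$ satisfying (9) is generated by $w^hP_\kappa^\circ$ and a bounded number of vectors of Laurent polynomials in $u$. Their exponents lie in a fixed range, and their coefficients lie in $W_n(\kappa)$.

The inclusions $\varphi(P)\subset P$, $E^rP\subset\varphi^*P$ and $(\sigma-1)P\subset uP$ can be tested on generators. They can also be tested modulo $w^{ph+b+1}P^\circ_\kappa$, which lies in all three right-hand sides.

So the existence of an arithmetic lattice in $D_\kappa$ is equivalent to the solvability in $\kappa$ of a fixed finite system of polynomial equations. The unknowns are the Witt components of the coefficients of the generators, and of the linear combinations expressing the inclusions. The equations are defined over $\bar R$, because each map $R\to W(\kappa)$ factors through the map $R\to W(\bar R)$ determined by $\Phi$.

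The $\bar R$-scheme defined by these equations has dense image. By Chevalley's theorem, it has a point over an algebraic closure $\bar F$ of $F$. Thus $D_{\bar F}$ has an arithmetic lattice $P$.

By uniqueness, $P$ is stable under $\operatorname{Gal}(\bar F/F^{\rm perf})$. So $P/w^hP^\circ_{\bar F}$ descends to $W_n(F^{\rm perf})=\bigcup_m\mathcal O_m/p^n$. Hence $P$ is generated by finitely many elements of some $D_m^\Delta$. As $\mathcal O_m[[u]]\to W(\bar F)[[u]]$ is faithfully flat, these elements generate an arithmetic lattice in $D_m$. ∎

The case $r=p-2$ needs one more input. Let $\mathcal K=\mathcal O[1/p]$, and let $I\subset\operatorname{Gal}(\bar{\mathcal K}/\mathcal K)$ be the subgroup acting trivially on the residue field $\bar F$. Let $I^w\subset I$ be the wild inertia group, a normal pro-$p$ subgroup.

Let $I_T\subset I$ be the subgroup fixing the chosen roots $T_i^{1/p^m}$. It is the absolute Galois group of $W(\bar F)[1/p]$, and it surjects onto $I/I^w$.

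**Lemma 5.2.** *Suppose that the hypothesis of Proposition 5.1 holds for both $T$ and $T'=(1+T_i)_i$. Then $(L^\vee)^{I_T}=(L^\vee)^I$.*

*Proof.* We first show that $I_T$ and $I_{T'}$ topologically generate $I$, for any choices of roots. Since $I^w$ is pro-$p$, it suffices to show that a character $I^w\to\mathbb Z/p$ vanishing on $I^w\cap I_T$ and on $I^w\cap I_{T'}$ is trivial.

Let $\mathcal K^t$ be the maximal tame extension of $\mathcal K$; it contains $\zeta_p$. Put $\mathcal K^t_m=\mathcal K^t(T^{1/p^m})$. These fields all have the same value group. The residue field of $\mathcal K_m^t$ is $(F^{\rm sep})^{1/p^m}$, with $p$-basis $(T_i^{1/p^m})$.

The character is the Kummer class of an element $a\in\mathcal K^t$ that is a $p$-th power in some $\mathcal K^t_m$. We may take $a$ to be a unit and $m\ge1$ minimal. Kummer theory for $\mathcal K^t_m/\mathcal K^t_{m-1}$ gives
$$a=b^p\prod_iT_i^{c_i/p^{m-1}},\qquad b\in\mathcal K^t_{m-1},\quad0\le c_i<p.$$
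If $m\ge2$, the residue of $a$ is a $p$-th power in the residue field of $\mathcal K^t_{m-1}$. Then all $c_i$ vanish, contradicting minimality.

So $a\equiv\prod T_i^{c_i}$ modulo $p$-th powers in $\mathcal K^t$. In the same way, $a\equiv\prod(1+T_i)^{c_i'}$. Applying $d\log$ in the residue field gives $c_i/T_i=c_i'/(1+T_i)$. Hence all $c_i$ vanish, and the character is trivial.

By the Schur–Zassenhaus theorem, $I_T$ and $I_{T'}$ each contain a complement to $I^w$ in $I$, and these complements are conjugate. After changing the roots of $T'$, we may assume that they contain the same complement $\Omega$.

Consider the functors $U\mapsto U^{I_T}$ and $U\mapsto U^\Omega$ on the $I$-subquotients of $L^\vee$. The first is exact by Proposition 5.1 and Lemmas 3.1 and 3.3. The second is exact because $\Omega$ has order prime to $p$. They agree on simple objects, since $I^w$ acts trivially on those.

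Therefore $(L^\vee)^{I_T}=(L^\vee)^\Omega$, and likewise for $I_{T'}$. This subgroup is fixed by both $I_T$ and $I_{T'}$, and hence by $I$. ∎

**Proposition 5.3.** *Suppose that some $D_m$ has an arithmetic lattice $P$. Suppose also that $r\le p-3$ or that $(L^\vee)^{I_T}=(L^\vee)^I$. Then $D_{\mathcal O}$ has a Wach lattice.*

*Proof.* We first show that $P$ is a Wach lattice. Let $\gamma_i$ and $X_i$ be the operators for the base ring $\mathcal O_m$, and let $x\in P$. The element $X_ix$ lies in $\lambda D_m^\Delta$. Its $\varphi$-orbit lies in the bounded set $X_iP$. If $r\le p-3$, Lemma 3.2(2) gives $X_ix\in\lambda P$.

In the other case, use (3) to embed $D_m$ in $L^\vee\otimes W_n(C^\flat)$. This embedding induces the $\mu$-adic topology on $D_m$, because $\mathcal O_m[[\mu]]/p^n\to W_n(\mathcal O_C^\flat)$ is faithfully flat. The module $P$ is bounded and $\varphi$-stable, so it lies in $L^\vee\otimes W_n(\mathcal O_C^\flat)$.

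Let $\bar x\in L^\vee\otimes W_n(\bar F)$ be the reduction of $x$. The group $I_T$ acts on $D_m$ through $\mathbb Z_p^\times$, so it fixes $x$ modulo $uP$. It therefore fixes $\bar x$. By hypothesis, $I$ then fixes $\bar x$.

Each $\gamma_i^a$ lifts to $I$, because $\mathcal K(\zeta_{p^\infty},T^{1/p^\infty})/\mathcal K$ has purely inseparable residue extension. So $X_ix$ lies in $L^\vee\otimes W_n(\mathcal O_C^\flat)$ and has reduction zero. Thus $\varphi^j(X_ix)\to0$, and Lemma 3.2(2) again gives $X_ix\in\lambda P$.

In both cases $X_iN\subset\mu N$, since $X_i$ is $\mathbb Z_p[[\mu]]$-linear. The ring $\mathbb Z_p[[\gamma_i-1]]$ acts continuously on $D_m$, and $\gamma_i-1$ is a power series in $X_i$ without constant term. Hence $(\gamma_i-1)N\subset\mu N$. So $P$ is a Wach lattice.

Now suppose $m\ge1$. By Proposition 4.1(1), $P$ is generated by elements of the form $E^{-j}\varphi(x)$. Since $\Phi(\mathcal O_m)=\mathcal O_{m-1}$, these elements lie in the base change of $D$ to $\mathcal O_{m-1}$. By faithful flatness they generate an arithmetic lattice there. Descending induction on $m$ completes the proof. ∎

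## 6. Proof of the main results

**Proof of Theorem 1.1.** *Necessity.* Assume (a). We show that $L$ is unipotent along $Z$. By exactness we may assume $pM=0$, and we may work on a chart where $M$ has an adapted basis. An inertia group along the boundary is procyclic, and its prime-to-$p$ part fixes all the $T_i^{1/p^m}$. By (F3), this part acts trivially on $L$.

Now (F1) gives (b) and (c). It also shows that each of (b) and (c) implies (d). Indeed, on a small enough chart every closed point of the special fibre has a Teichmüller lift for each of the two coordinate systems.

*Sufficiency for finite $L$.* Assume (d), with only one coordinate system if $r\le p-3$. By Proposition 5.1, Lemma 5.2 (when $r=p-2$) and Proposition 5.3, the module $D(L^\vee)_{\mathcal O}$ has a Wach lattice. By Propositions 3.4, 4.1 and 4.2, $L$ comes from a Fontaine–Faltings module over some nonempty open $\mathcal V\subset\mathcal U$. So $L_x$ is Fontaine–Laffaille at every unramified point of $\mathcal V$.

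Now take an arbitrary chart $R$ of $(\mathcal Y,\mathcal Z)$. Its coordinates satisfy (d) on a small open subset of $\mathcal V$. So §5 gives a Wach lattice over $\mathcal O$ for these coordinates. Since $L$ is unipotent along $Z$, the module $D(L^\vee)$ is defined over the whole chart. Proposition 3.4 extends the Wach lattice to $R$.

By Propositions 4.1 and 4.2, we can therefore cover $\mathcal Y$ by charts carrying modules $M_i$, with isomorphisms between $\mathbb D^{\log}(M_i)$ and the restrictions of $L$. By full faithfulness, these isomorphisms induce unique isomorphisms between the $M_i$ on overlaps, and the cocycle condition holds. The $M_i$ glue to a module $M$ with $\mathbb D^{\log}(M)\cong L$.

*Sufficiency for $\mathbb Z_p$-coefficients.* Each $L/p^n$ satisfies the same hypothesis as $L$, so $L/p^n\cong\mathbb D^{\log}(M_n)$. Exactness and full faithfulness give compatible isomorphisms $M_{n+1}/p^n\cong M_n$. They also give $M_n[p]=p^{n-1}M_n$. So $M_n$ is locally free over $\mathcal O_{\mathcal Y}/p^n$, with locally split filtration. Hence $M=\varprojlim M_n$ is a torsion-free logarithmic Fontaine–Faltings module, and $\mathbb D^{\log}(M)\cong L$.

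*Sharpness.* Let $r=p-2$, $Y=\mathbb G_m$ and $Z=\emptyset$. Let $L$ be the dual of the Kummer extension
$$0\to\mathbb F_p(1)\to L^\vee\to\mathbb F_p\to0$$
attached to the coordinate $T$. Teichmüller representatives are $p$-th powers. So at every Teichmüller point,
$$L_x\cong\mathbb F_p\oplus\mathbb F_p(-1)\cong\mathbb F_p\oplus\mathbb F_p(p-2),$$
which is Fontaine–Laffaille.

At the point $T=1+p$ the extension does not split on inertia, because $1+p$ is not a $p$-th power in $W(\bar k)$. By Lemma 3.3, $D(L_x^\vee)$ has no arithmetic lattice at this point. So $L_x$ is not Fontaine–Laffaille there, and (c) fails. ∎

**Proof of Corollary 1.2.** By [FL], torsion Fontaine–Laffaille representations are closed under subquotients, and the free ones are exactly the lattices in crystalline representations with weights in $[0,r]$. Unipotence along $Z$ passes to subquotients and does not depend on the choice of a lattice. Both statements now follow from (a)$\Leftrightarrow$(c). ∎

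The monodromy condition cannot be dropped. On $(\mathbb A^1,\{0\})$, the quadratic character attached to $\sqrt T$ is unramified at every unramified point of $\mathcal U$. It is not unipotent along $Z$, so it is not in the image of $\mathbb D^{\log}$.
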